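# Almost Contiguous and Monotone Art Galleries are ∃ℝ-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** The contiguous art gallery problem asks for the fewest guards that see the boundary of a simple polygon $P$ when each guard is responsible for a single chain of $\partial P$. It is solvable in polynomial time, whereas the classical art gallery problem is $\exists\mathbb R$-complete. We show that very little freedom is needed to reach this hardness. First, the contiguous problem becomes $\exists\mathbb R$-complete as soon as each guard may take two chains. Second, the classical problem is $\exists\mathbb R$-complete for polygons that are both $x$-monotone and orthogonal, whether the guards must see $P$ or only $\partial P$. To our knowledge, only NP-hardness was known for either class on its own. Both reductions are elementary and can be checked by hand.

## 1 Introduction

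The art gallery problem asks whether $k$ points of a simple polygon $P$ together see all of $P$. It is NP-hard [11], and Abrahamsen, Adamaszek and Miltzow [2] proved that it is $\exists\mathbb R$-complete, that is, equivalent to deciding whether a system of polynomial equations has a real solution. Stade [16] proved the same when only $\partial P$ must be seen. There are two natural ways to look for easier cases: restrict the guards, or restrict the polygon.

Shermer proposed a restriction of the first kind, in which each guard is assigned one contiguous chain of $\partial P$. As recorded in [14], he asked whether guarding disjoint regions is necessary for hardness. Three independent works gave polynomial-time algorithms for this variant [6, 12, 14]. De Berg, Conradi, van der Hoog and Staals [5] found a set of $O(n^2)$ starting points, one of which leads the greedy algorithm to an optimum, and obtained $O(kn^2\log^2 n)$ time. De Berg, Conradi, van der Hoog and Rotenberg [4] then reached the optimal $\Theta(n\log n)$. These results leave open whether the tractability extends to any bounded number of chains per guard.

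The two standard restrictions of the second kind are monotone polygons and orthogonal polygons. Guarding is NP-hard for each class [10, 15], and each contains instances that require irrational guards [1]. Slightly simpler shapes behave better. Guarding a terrain, which is a single monotone chain, is in NP [9]. Monotone polygons in which one of the two chains is a single edge can be guarded optimally in polynomial time [7]. To our knowledge, it was open whether monotone or orthogonal polygons are $\exists\mathbb R$-hard to guard.

We settle both questions. With $t$ chains per guard, the problem is $\exists\mathbb R$-complete for every fixed $t\ge2$ (Theorem 5.3), so contiguity is exactly the limit of tractability. The classical problem and its boundary version are $\exists\mathbb R$-complete for polygons that are monotone and orthogonal at the same time (Theorem 6.6). In particular, unless $\mathrm{NP}=\exists\mathbb R$, none of these problems admits a polynomial-time computable set of rational candidate positions that always contains an optimal solution.

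## 2 Preliminaries

Polygons are closed and simple and have rational vertices. A point $g$ *sees* $q$ if $\overline{g\,q}\subseteq P$. A *chain* is a closed connected subset of $\partial P$. A *$t$-contiguous guard* is a point of $P$ together with at most $t$ chains that it sees entirely. The *$t$-contiguous art gallery problem* asks whether the chains of $k$ such guards can cover $\partial P$. A polygon is *orthogonal* if its edges are axis-parallel, and *$x$-monotone* if its intersection with each vertical line is connected.

An instance of ETR-INV asks for values in $[1/2,2]$ that satisfy given equations of the forms $x=1$, $x+y=z$ and $xy=1$.

**Theorem 2.1 ([2]).** *ETR-INV is $\exists\mathbb R$-complete.*

All our problems lie in $\exists\mathbb R$. Indeed, the guards and the endpoints of their chains form a real certificate that can be checked in polynomial time on a real RAM, which implies membership [8]. We therefore only prove hardness.

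For $p\in\mathbb R$ and a point $g=(x,y)$ with $y\ne0$, we write
$$\varphi_p(g)=\frac{x-p}{y}.$$
The level sets of $\varphi_p$ are lines through $(p,0)$, which we call the *pivot*.

**Observation 2.2.** *For $p\ne p'$, the pair $(\varphi_p,\varphi_{p'})$ determines the point, and*
$$\frac1y=\frac{\varphi_p-\varphi_{p'}}{p'-p},\qquad \varphi_r=\frac{(p'-r)\varphi_p+(r-p)\varphi_{p'}}{p'-p}.$$
*If $g$ is above and $q$ is below the $x$-axis, then $\overline{g\,q}$ crosses the axis at an abscissa at most $p$ if and only if $\varphi_p(g)\le\varphi_p(q)$. The same holds with both inequalities reversed.*

## 3 Technical overview and contribution

In both reductions the guards stand in a rectangular room, and each is confined to a tiny neighborhood of a prescribed point, its *home*. Their displacements encode the variables. When two guards must jointly see an edge, the shadows cast by two reflex vertices give an inequality between their displacements. Such shadows also determine the greedy step in [5]. With one chain per guard they link the guards in a single cycle, and we show that a second chain allows arbitrary networks.

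By Observation 2.2, pivots on the floor of the room give exactly linear constraints. One pair of pivots on the ceiling gives a nonlinear constraint. We do not try to control its coefficients. Instead, Section 4 shows that any such constraint becomes a multiplication after a linear change of variables.

Monotone polygons pose a further difficulty. Every pocket is open in the vertical direction, so we cannot aim a private pocket at an arbitrary pair of guards. Our main idea is to cut one narrow slit at each end of the floor, with a basement behind it. Each slit acts as a pinhole camera: two guards interact through it only if they are almost aligned with it. The two slits give a grid of directions along which we route all connections. We obtain arithmetic from vertical shafts, and we fix the heights of the guards with pairs of shafts whose constraints are tangent.

We use several earlier ideas. Confining guards with pockets and coupling them through jointly seen edges come from [1, 2]. Obtaining ternary constraints from the boundary alone, with guards that move in two dimensions, follows Stade [16]. Scaling all variables into a tiny range is used in [3, 13].

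## 4 Reducing to small inequalities

**Definition 4.1.** A *bent inequality* has the form
$$\frac{\alpha_1z_1+\alpha_2z_2}{1+\beta_1z_1+\beta_2z_2}+\frac{\alpha_3z_3}{1+\beta_3z_3}\le0,$$
where the coefficients are nonzero rationals and $\alpha_1\beta_2\ne\alpha_2\beta_1$. A solution must make both denominators positive.

**Lemma 4.2.** *Let $\Phi$ be an instance of ETR-INV with $m$ equations $xy=1$. Let $2m$ bent inequalities on disjoint triples of variables be given. In polynomial time, we can extend them to a system $\Sigma$ by adding*

- *$O(|\Phi|)$ variables, three of which are fixed to $0$, $\delta$ and $\delta^2$ for a parameter $\delta>0$, and*
- *$O(|\Phi|)$ homogeneous linear inequalities with three terms, with coefficients among $\pm1,\pm2,\pm\alpha_i,\pm\beta_i$.*

*If $\Sigma$ has a solution, then so does $\Phi$. If $\Phi$ has a solution and $\delta<1/K$, then $\Sigma$ has a solution whose values lie in $[-K\delta,K\delta]$. Here $K$ is polynomial in the largest of the numbers $|\alpha_i|$, $|\beta_i|$, $1/|\alpha_3|$ and $1/|\alpha_1\beta_2-\alpha_2\beta_1|$.*

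*Proof.* We write an equation as two inequalities, and we pad with the variable $0$ when there are only two terms. For each bent inequality we add variables and equations
$$S=\alpha_1z_1+\alpha_2z_2,\quad T=\beta_1z_1+\beta_2z_2,\quad V=\beta_3S+\alpha_3T,\quad W=-S-\alpha_3z_3.$$
After clearing denominators, the bent inequality reads $z_3V\le W$. The linear map $(z_1,z_2,z_3)\mapsto(z_3,V,W)$ is invertible: we recover first $S$, then $T$, and then $z_1$ and $z_2$.

We represent a variable $x$ of $\Phi$ by $X=\delta x$ and require $X\le2\delta$ and $\delta\le2X$. The equations $x=1$ and $x+y=z$ become $X=\delta$ and $X+Y=Z$. For $xy=1$ we use two bent inequalities. We set $(z_3,V,W)=(X,Y,\delta^2)$ in one and $(z_3,V,W)=(X,-Y,-\delta^2)$ in the other. Together they say $XY=\delta^2$.

Dividing by $\delta$ thus turns a solution of $\Sigma$ into a solution of $\Phi$. Conversely, a solution of $\Phi$ determines all other values through the inverse maps. These values are at most $K\delta$, and the denominators are positive if $K$ is chosen large enough. ∎

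## 5 Two chains per guard

Fix $t\ge2$. The room is $[-4,4]\times[0,2]$, and the homes are $k$ distinct points on the line $y=1$. Each guard owns $t$ *pieces*, which are short disjoint stretches of the floor or ceiling. Consecutive pieces around the room will have different owners.

### 5.1 Forcing the guards

A *spike* is a small thin triangle glued to the outside of the room. Its tip is visible only from the cone spanned by its two walls, and every point of the room in this cone sees the whole spike.

We give each piece three *main spikes* whose axes pass through its owner's home. An axis meets the line $y=1$ only once. So for every small enough $\rho>0$, we can make the cones so thin that:

- any two main cones of a piece meet only within distance $\rho$ of its home, and
- these cones avoid the discs of radius $\rho$ around all other homes.

We also take these discs to be disjoint.

**Lemma 5.1.** *Suppose that $k$ guards, each $t$-contiguous, cover $\partial P$. Then there is one guard within distance $\rho$ of each home. For each piece, its owner sees the boundary between the first and last main tips of that piece. The boundary between the main tips of two consecutive pieces is seen by their two owners.*

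*Proof.* Suppose that a chain contains the middle main tip of a piece $X$ and a main tip of another piece. Then it contains two main tips of $X$, so its guard is within distance $\rho$ of the home of $X$. It also contains a main tip of a neighbor of $X$, whose cone avoids that disc. This is a contradiction.

There are $tk$ middle tips and at most $tk$ chains. Hence each chain contains exactly one middle tip, and no main tip of another piece. It follows that the chain of $X$ contains all three main tips of $X$, and that its guard is near the home of $X$. Each guard uses all $t$ of its chains, so it holds exactly the $t$ pieces of one home. Finally, no third chain can reach the boundary between two consecutive pieces without passing one of their main tips. ∎

### 5.2 Terminals and ports

We write $\Delta\varphi_p(g)$ for $\varphi_p(g)$ minus its value at the home of $g$. A floor piece has a *left terminal* and a *right terminal*, each with a pivot $p$. The *margin* of a left terminal is $\Delta\varphi_p(g)$, and that of a right terminal is $-\Delta\varphi_p(g)$. A terminal may be unused, bounded, or attached to a port.

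To *bound* a margin $m$ by $m\ge c$, we add a spike between the outer main spikes. One of its walls starts at the pivot and lies on the line $m=c$, and its cone lies on the side $m\ge c$. By Lemma 5.1, the owner must see its tip. We bound at most one terminal per piece.

**Lemma 5.2 (Port).** *Let $X$ and $X'$ be consecutive floor pieces with owners $g$ and $g'$, where $X$ is on the left. Let $p<p'$ lie between them. Let $m$ be the margin of the right terminal of $X$ with pivot $p'$, and $m'$ that of the left terminal of $X'$ with pivot $p$. Suppose that, at the homes, $a=\varphi_{p'}(g)$ exceeds $b=\varphi_p(g')$.*

*For every $\kappa>0$ there is a convex pocket below $[p,p']$ with the following property. If both guards are close enough to their homes, they jointly see its boundary if and only if $m+\kappa m'\ge0$. In that case $g$ sees a chain starting at $(p,0)$, and $g'$ sees the remaining chain up to $(p',0)$.*

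*Proof.* Choose $\eta>0$ with $(1+\kappa)\eta\le(a-b)/2$. The pocket is the closure of the set of points below the floor that satisfy
$$\varphi_p\le b+\eta,\qquad \varphi_{p'}\ge a-\kappa\eta,\qquad \varphi_{p'}-a\ge\kappa(\varphi_p-b).$$
The first two conditions define a triangle with base $[p,p']$ and depth at most $2(p'-p)/(a-b)$. The third cuts off its apex. The resulting bottom edge consists of the points with $(\varphi_p,\varphi_{p'})=(b+u,a+\kappa u)$ for $|u|\le\eta$, and its left end is $u=\eta$.

Assume $|m|<\kappa\eta$ and $|m'|<\eta$. A guard sees a point $q$ of the pocket exactly when the segment to $q$ crosses $[p,p']$. We have $\varphi_p(g)>\varphi_{p'}(g)=a-m>b+\eta$. By Observation 2.2, $g$ therefore sees $q$ if and only if $\varphi_{p'}(q)\ge a-m$. So $g$ sees the left wall and the part $u\ge-m/\kappa$ of the bottom. Symmetrically, $g'$ sees the right wall and the part $u\le m'$. These parts cover the bottom exactly when $m+\kappa m'\ge0$. ∎

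The lemma also applies on the ceiling, with $\psi_p(g)=(x-p)/(2-y)$ in place of $\varphi_p$.

### 5.3 The network

For a guard with two floor pieces, we number the four terminals from left to right. Their pivots increase in this order. By Observation 2.2, there are known $\theta,\theta'\in(0,1)$ such that
$$\theta m_1+m_2+(1-\theta)m_3=0,\qquad \theta'm_2+m_3+(1-\theta')m_4=0. \tag{1}$$
Any two margins can be prescribed freely near zero.

**Wires.** A *left link* is a guard with ports at its terminals 1 and 3, and with the bound $m_2\ge0$. A *right link* has ports at its terminals 2 and 4, and the bound $m_3\ge0$. By (1), each link says precisely that a positive combination of its two port margins is at most zero.

Left links have their homes at abscissae in $[-3,-2]$, right links in $[2,3]$, and all other guards in $[-0.1,0.1]$. A piece of a left link is always the right piece of its port, and a piece of a right link is always the left piece. So $a>b$ holds at these ports, provided that their openings are short.

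We join two right terminals through a left link, and two left terminals through a right link. We join a right terminal to a left terminal through a left link followed by a right link. In each case, eliminating the inner margins gives
$$m+\lambda m'\ge0$$
for the two joined terminals. The factor $\lambda>0$ can be set freely through the $\kappa$ of one port. Conversely, if this inequality holds, we can place the links by making every inequality except the last one tight. We call this connection a *wire*.

**Variables.** A *splitter* is a guard with the bound $m_3\ge0$. Terminal 2 is its input, and terminals 1 and 4 are its outputs. Say that a terminal *receives* $z$ if the constraints force its margin to be at least $z$.

If the input receives $z$, then by (1) each output margin is at most a known positive multiple of $-z$. Both bounds are attained when $m_2=z$ and $m_3=0$. A wire from an output therefore lets another terminal receive any chosen positive multiple of $z$.

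For each variable we wire the inputs of two splitters together with $\lambda=1$. Its value $z$ is the input margin of the first splitter, so the second receives $-z$. For a variable fixed to $c$, we instead bound the two inputs by $c$ and $-c$. Two trees of splitters now deliver any nonzero multiples of $z$ to as many terminals as we need.

**Linear inequalities.** For $\lambda_1z_1+\lambda_2z_2+\lambda_3z_3\le0$, we take a guard whose terminals 1, 2 and 3 receive $\lambda_1z_1/\theta$, $\lambda_2z_2$ and $\lambda_3z_3/(1-\theta)$. By (1), it can be placed if and only if the inequality holds.

**Bent inequalities.** We take two guards $A$ and $B$, each with one floor piece and one ceiling piece. Their homes have abscissae $x_A\in[0.05,0.1]$ and $x_B\in[-0.1,-0.05]$. The ceiling pieces share a port with $\kappa=1$ and a short opening $[q,q']\subset[-0.1,0.1]$, with the piece of $A$ on the left. This port says
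$$\Delta\psi_{q'}(A)-\Delta\psi_q(B)\le0 .$$
The floor pivots $p_1<p_2$ of $A$ lie in $[1/2,1]$, and those of $B$ lie in $[-1,-1/2]$.

Since $\psi_{q'}=\varphi_{q'}/(2/y-1)$ and the home has height 1, we get
$$\Delta\psi_{q'}(A)=\frac{\Delta\varphi_f(A)}{1+2\Delta(1/y)},\qquad\text{where } f=2x_A-q'<p_1.$$
By Observation 2.2, the numerator is $(1+s)m_1+sm_2$ for some $s>0$, and $\Delta(1/y)=(m_1+m_2)/(p_2-p_1)$. The same computation applies to $-\Delta\psi_q(B)$. There the point $2x_B-q$ lies to the right of both pivots, so the numerator again has positive coefficients.

Near zero, the left-hand side of the port inequality thus increases in all four floor margins. We let the terminals of $A$ receive $z_1$ and $z_2$, and those of $B$ receive $z_3$ and $0$. The two guards can then be placed if and only if a bent inequality in $z_1,z_2,z_3$ holds. Its coefficients depend only on the homes and pivots of $A$ and $B$.

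**Theorem 5.3.** *For every fixed $t\ge2$, the $t$-contiguous art gallery problem is $\exists\mathbb R$-complete for simple polygons.*

*Proof.* Given $\Phi$, we first fix the homes and pivots for $2m$ bent inequalities. We then apply Lemma 4.2 and build the network for $\Sigma$. If $t>2$, each guard gets $t-2$ further pieces without terminals.

The ports join the pieces into groups of at most three consecutive pieces. On the floor, a group contains at most one piece that does not belong to a link, and the two pieces of a link lie in different groups. We can therefore lay out the floor groups disjointly in $[-1,1]$, in the required order. Between any two consecutive groups we insert $2t$ pieces that alternate between two new guards. Now consecutive pieces have different owners. Let $k$ be the total number of guards.

We fix the remaining numbers in this order:

1. The pivots, with openings so short that the pockets stay clear of each other and of the spikes.
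2. The factors $\kappa$ and the numbers $\eta$.
3. The radius $\rho$, so small that Lemma 5.2 and the monotonicity of the bent inequalities apply within distance $\rho$ of the homes.
4. The angles of the spikes.
5. The parameter $\delta$, so small that a solution from Lemma 4.2 keeps every guard within distance $\rho$ of its home and inside its cones.

Each choice is subject to polynomially many conditions of constant degree in earlier numbers. Hence all coordinates have polynomial length.

If $k$ guards cover $\partial P$, then Lemmas 5.1 and 5.2 enforce every bound and every port inequality. So $\Sigma$ has a solution, and so does $\Phi$.

Conversely, a solution of $\Phi$ gives a small solution of $\Sigma$, and thus positions that satisfy all bounds and ports. Each guard sees the sides of the room, its own spikes, and its parts of the adjacent pockets. For each piece these form one chain, which we extend along the room to the next piece wherever there is no port. These chains cover $\partial P$. ∎

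## 6 Monotone orthogonal polygons

In this section, $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ hide only absolute constants. Let $N=O(|\Phi|)$ bound the number of variables and gadgets below. By padding, we assume that $N$ exceeds a large absolute constant. We set
$$\zeta=N^{-3},\quad w=\zeta^2,\quad h=w^3,\quad \gamma=w^7,\quad \xi=\gamma^3,\quad \delta=\xi^2 .$$

The room is $[0,1]\times[0,2]$. For an absolute constant $b$, the two *basements* are
$$[-b,w]\times[-1+h,0]\qquad\text{and}\qquad[1-w,1+b]\times[-1+h,0].$$
They meet the room in the *slits* $[0,w]$ and $[1-w,1]$ of its floor. Every further part of $P$ is a rectangle glued below the floor of the room or of a basement, or above the ceiling of the room. The lower rectangles have disjoint $x$-ranges, and so do the upper ones. Hence $P$ is simple, orthogonal and $x$-monotone.

The *main guards* have their homes in $[c,1-c]\times[c,1]$, for an absolute constant $c>0$. Their abscissae differ pairwise by $\Omega(w)$. Each main guard is either a *slider*, which will move only vertically, or *free*. We choose the homes in Section 6.4.

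### 6.1 Shafts and pins

A *shaft* is a glued rectangle of height 1. Its *end* is the edge opposite its opening. Since $P$ has height less than 5, the end of a shaft of width $d$ is visible only from within horizontal distance $5d$ of the shaft.

**Lemma 6.1.** *Consider a shaft below $[r,r']$ in the floor of the room, and points $(x,y)$ and $(x',y')$ in the interior of the room with $x<r$ and $x'>r'$. They jointly see the end of the shaft if and only if*
$$\frac{r-x}{y}+\frac{x'-r'}{y'}\le r'-r,$$
*and then they see the whole shaft. The same holds on the ceiling, with $2-y$ and $2-y'$ in the denominators.*

*Proof.* At depth $z\le1$, the first point sees the abscissae that are at least $r+z(r-x)/y$. The second sees those that are at most $r'-z(x'-r')/y'$. ∎

A main guard with home $(x_0,y_0)$ gets a *twin*, which is a slider with home $(x_0+\gamma,y_0')$. If the main guard belongs to a ceiling gadget (Section 6.3), we take $y_0'\in[3/2,7/4]$. Otherwise we take $y_0'\in[y_0/4,y_0/2]$.

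A slider with home abscissa $x$ gets a floor shaft at $[x-\xi,x]$ and a ceiling shaft at $[x,x+\xi]$. A free guard gets a floor shaft at $[x-\xi,x+\xi]$. Each basement gets a floor shaft of width $\xi$ at distance 1 from its far wall, for a *helper* guard. We call all these shafts *notches*. Let $k$ be the number of main guards, twins and helpers.

Between a main guard and its twin we place two *pin shafts*. For the one in the floor, we divide $[x_0,x_0+\gamma]$ into three parts in the ratio
$$y_0^2\ :\ (y_0+y_0'+\eta)\ :\ y_0'^{\,2},$$
and we use the middle part as the opening. For the one in the ceiling, we do the same with $2-y_0$ and $2-y_0'$. All parts have length $\Theta(\gamma)$.

Normally $\eta=\gamma$. To *fix* a slider at a given height within $O(\delta)$ of its home, we use that height as $y_0$ and set $\eta=0$.

**Lemma 6.2.** *Any $k$ guards that see $\partial P$ consist of one guard within horizontal distance $O(\xi)$ of each helper notch, and one guard within distance $O(\sqrt\gamma)$ of each home. Sliders have exactly their home abscissa, and fixed sliders have exactly their given height.*

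*Conversely, suppose that the twins are at home, that the main guards are within $O(\delta)$ of home, and that the sliders satisfy these exact conditions. Then they see all their notches and pin shafts.*

*Proof.* The ends of the $k$ floor notches are visible only from $k$ disjoint vertical strips of width $O(\xi)$. So each strip contains exactly one guard. The corner $(x,-1)$ of a slider's floor notch is visible only from abscissae at most $x$. The corner $(x,3)$ of its ceiling notch is visible only from abscissae at least $x$. Hence the slider has abscissa $x$.

Only a main guard and its twin are close enough to see the ends of their pin shafts. Neither can see a whole end alone. So each must see a part of both ends, and their heights $y$ and $y'$ lie in $(0,2)$. For the floor shaft, Lemma 6.1 forces $y,y'=\Omega(1)$ and gives
$$\frac{y_0^2}{y}+\frac{y_0'^{\,2}}{y'}\le y_0+y_0'+\eta+e .$$
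Here $e=0$ for a slider, and $e=O(\xi/\gamma)=O(\gamma^2)$ for a free guard. Using $y_0^2/y=2y_0-y+(y-y_0)^2/y$, we rewrite this as
$$(y_0-y)+(y_0'-y')+\frac{(y-y_0)^2}{y}+\frac{(y'-y_0')^2}{y'}\le\eta+e .$$
The ceiling shaft gives the same inequality with the linear terms negated and with denominators $2-y$ and $2-y'$. Adding the two yields
$$(y-y_0)^2+(y'-y_0')^2\le2\eta+O(|e|).$$
This is $O(\gamma)$ in general, and zero for a fixed slider.

For the converse, a guard of the room whose abscissa lies in the range of a notch sees that notch. For a fixed slider, both pin inequalities hold with equality. For the other guards they have slack $\gamma$ at home, and the displacement changes them by only $O(\delta/\gamma)$. ∎

### 6.2 Routing through the slits

For $g=(x,y)$ we define the *outer* and *inner readings* at the left and right slits:
$$\sigma^+=\frac xy,\qquad \sigma^-=\frac{x-w}{y},\qquad \tau^+=\frac{1-x}{y},\qquad \tau^-=\frac{1-w-x}{y}.$$
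The *deviation* of a reading is its ratio to its value at home, minus 1. All four readings of a slider have the same deviation, namely $y_0/y-1$, where $y_0$ is the height of its home.

At depth $z$, the beam from $g$ through the right slit covers the abscissae
$$[\,1-w+z\tau^-,\ 1+z\tau^+\,].$$
At depth 1 this interval has length $w+w/y$. A *right lane* is a list of main guards whose intervals at depth 1, taken at their homes, follow each other end to end. That is, the homes of consecutive members $g$ and $g'$ satisfy
$$\tau^+(g')=\tau^+(g)+w\bigl(1+\sigma^+(g')+\tau^+(g')\bigr), \tag{2}$$
where we used $1/y=\sigma^++\tau^+$. *Left lanes* are the mirror image.

Each main guard will belong to one left lane and one right lane. We will also ensure the following for the right lanes, and its mirror image for the left lanes:

**(S)** At the homes, the values of $\tau^+$ within a lane differ by $O(Nw)$. They differ by $\Omega(\zeta)$ from the values of all other lanes and of all twins.

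Let $u$ be the common endpoint of the intervals of consecutive members $g$ and $g'$ of a right lane. We glue the *pit*
$$[u-w^2,u]\times[-1-h,-1+h]$$
below the basement. Its *far wall* is its side at abscissa $u$. We do the same on the left. We choose $b$ so that the helper notches lie beyond all pits, at distance at least 1 from them.

**Lemma 6.3.** *Let the guards be as in the first part of Lemma 6.2. Let $\nu$ be the deviation of the outer reading of $g$, and $\nu'$ that of the inner reading of $g'$. If the far wall of their pit is seen, then $\nu\ge\nu'$. Conversely, if $\nu\ge\nu'$ and the helper stands above its notch at height $-1/2$, then the whole pit is seen.*

*Proof.* The far wall faces away from the helper, so its interior can be seen only through the slit. At the depth of the pit, every beam is within $O(h)$ of its home interval at depth 1. By (S), and since these intervals have length at least $w$, only the beams of $g$ and $g'$ reach the pit.

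Consider the half of the pit next to the far wall. The beams have slopes $\Theta(1)$ and $h\ll w^2$, so the near rim of the pit blocks no view of this half. The inner side of the beam of $g$ and the outer side of the beam of $g'$ are at distance $\Omega(w)$ from the pit. Moreover,
$$\tau^+(g)=(u-1)(1+\nu)\qquad\text{and}\qquad\tau^-(g')=(u-1+w)(1+\nu').$$
So a point of this half, at abscissa $x$ and depth $z$, is missed by both guards exactly when
$$\frac{x-1+w}{u-1+w}\cdot\frac1{1+\nu'}\;<\;z\;<\;\frac{x-1}{u-1}\cdot\frac1{1+\nu}.$$

If $\nu<\nu'$, such a point exists for $x=u$. It lies in the interior of the far wall, because $|\nu|,|\nu'|=O(\sqrt\gamma)\ll h$.

If $\nu\ge\nu'$, no such point exists, because $\frac{x-1}{u-1}\le\frac{x-1+w}{u-1+w}$ for $x\le u$. The helper sees the other half of the pit, since the far wall casts a shadow of width only $O(h)$. ∎

Thus deviations do not increase along a lane. We represent each variable by a slider, its *center*, whose deviation is the value of the variable. The centers of the variables $0$, $\delta$ and $\delta^2$ are fixed at the corresponding heights. Each center has its own left lane and right lane.

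### 6.3 Gadgets

A *gadget* consists of two free guards $A$ and $B$ and a shaft with opening $[r,r']$, where $r\in[0.4,0.6]$ and $r'=r+2w$. The homes have heights $y_A\in[1/2,1]$ and $y_B\le y_A/2+O(w)$.

- In a *floor gadget*, the shaft is in the floor and the homes have abscissae $r-wy_A$ and $r'+wy_B$.
- In a *ceiling gadget*, the shaft is in the ceiling and the homes have abscissae $r-w(2-y_A)$ and $r'+w(2-y_B)$.

In both cases, each of the two terms in Lemma 6.1 equals $w$ at home.

Let $\nu_1,\nu_2,\nu_3,\nu_4$ be the deviations of $\tau^+(A)$, $\sigma^-(A)$, $\sigma^+(B)$ and $\tau^-(B)$. The gadget has four input variables $z_1,\dots,z_4$. For each input $i$ we create a slider, called a *tap*.

The tap forms a lane of two members with the gadget guard, at the slit of reading $i$. At the other slit, it joins the lane of the center of $z_i$. For $i=1,3$, the tap comes after the gadget guard and before the center. For $i=2,4$, it comes before the gadget guard and after the center. By Lemma 6.3, this enforces
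$$\nu_1\ge z_1,\qquad \nu_2\le z_2,\qquad \nu_3\ge z_3,\qquad \nu_4\le z_4. \tag{3}$$

**Lemma 6.4.** *Let the guards be as in the first part of Lemma 6.2, and suppose that all other main guards are at horizontal distance $\Omega(\zeta)$ from the shaft. The end of the shaft is seen if and only if $F(\nu_1,\dots,\nu_4)\le0$, where*
$$F=\alpha_1\nu_1-\alpha_2\nu_2+\alpha_3\nu_3-\alpha_4\nu_4$$
*for a floor gadget, and*
$$F=\frac{\alpha_1\nu_1-\alpha_2\nu_2}{1+\beta_1\nu_1+\beta_2\nu_2}+\frac{\alpha_3\nu_3-\alpha_4\nu_4}{1+\beta_3\nu_3+\beta_4\nu_4}$$
*for a ceiling gadget. In that case the whole shaft is seen. All coefficients are positive rationals of size $\Theta(1)$.*

*In a floor gadget, we can choose $y_B$ so that one of $\alpha_3,\alpha_4$ is exactly $\kappa$ times one of $\alpha_1,\alpha_2$, for any given rational $2\le\kappa=O(1)$.*

*Proof.* Only $A$, $B$ and their twins are close enough to see the end. Each twin stands on the same side of the shaft as its main guard. By the choice of its height, its term in Lemma 6.1 is larger, so it sees no additional point of the end. We may therefore apply Lemma 6.1 to $A$ and $B$ alone.

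For $A=(x,y)$, Observation 2.2 gives
$$\frac{r-x}{y}=\frac{(r-w)\tau^+-(1-r)\sigma^-}{1-w},\qquad \frac1y=\frac{\tau^++\sigma^-}{1-w}.$$
Both expressions are affine in $\nu_1$ and $\nu_2$. In a floor gadget, the term of $A$ is thus $w+\alpha_1\nu_1-\alpha_2\nu_2$, where
$$\alpha_1=\frac{r-w}{1-w}\Bigl(\frac{1-r}{y_A}+w\Bigr),\qquad \alpha_2=\frac{1-r}{1-w}\Bigl(\frac{r-w}{y_A}-w\Bigr).$$
Both coefficients equal $r(1-r)/y_A+O(w)$. The term of $B$ is the mirror image. In particular, $\alpha_3$ and $\alpha_4$ are affine in $1/y_B$ and equal $r(1-r)/y_B+O(w)$. A prescribed ratio $\kappa$ is therefore a linear equation in $1/y_B$, with solution $y_B=y_A/\kappa+O(w)$.

In a ceiling gadget, the term of $A$ minus $w$ is
$$\frac{(r-x)/y-w(2/y-1)}{2/y-1}.$$
The numerator and denominator are affine in $\nu_1,\nu_2$, and the numerator vanishes at home. Dividing both by the home value of the denominator gives the stated form. Up to errors $O(w)$, the coefficients are
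$$\alpha_1,\alpha_2=\frac{r(1-r)}{2-y_A},\qquad \beta_1=\frac{2(1-r)}{2-y_A},\qquad \beta_2=\frac{2r}{2-y_A}.$$
Again, the term of $B$ is the mirror image. ∎

For arguments of size $O(\sqrt\gamma)$, the function $F$ increases in $\nu_1,\nu_3$ and decreases in $\nu_2,\nu_4$. By (3), a gadget thus enforces $F(z_1,\dots,z_4)\le0$.

### 6.4 The layout

We first express $\Sigma$ by gadgets. A ceiling gadget with $y_B=y_A/2$ and $z_4=0$ is a bent inequality, with determinant $\alpha_1\beta_2+\alpha_2\beta_1=\Theta(1)$. We place $2m$ of these and apply Lemma 4.2. All coefficients of $\Sigma$ then have absolute value $\Theta(1)$, and $K=O(1)$.

A floor gadget realizes any inequality $\lambda z+\lambda'z'\le0$ with $2\le|\lambda'/\lambda|=O(1)$. We feed $z$ into input 1 or 2 and $z'$ into input 3 or 4, according to the signs. We set the other inputs to $0$ and tune $y_B$.

This realizes any equation $z=\lambda z'$ with $|\lambda|=\Theta(1)$. Indeed, we add a variable $s$ and require $z=\Lambda s$ and $z'=(\Lambda/\lambda)s$, where $\Lambda=2\max(1,|\lambda|)$.

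For an inequality $\lambda_1z+\lambda_2z'+\lambda_3z''\le0$, we place a floor gadget with $y_B=y_A/2$ on new variables $s_1,s_2,s_3$ and the variable $0$. We read off its coefficients and add the equations
$$\alpha_1s_1=\lambda_1z,\qquad -\alpha_2s_2=\lambda_2z',\qquad \alpha_3s_3=\lambda_3z''.$$

The number of gadgets and variables is $O(|\Phi|)$ and does not depend on the coefficients. So $N$ can be fixed in advance.

**Lemma 6.5.** *In polynomial time, we can choose rational homes that satisfy (2) and (S), such that the abscissae of any two main guards differ by $\Omega(\zeta)$ unless they form a gadget.*

*Proof.* We place the gadgets one at a time: first the ceiling gadgets, then the gadgets with three variable inputs, and then the tuned gadgets. In this order, each ratio $\kappa$ is known when it is needed.

For each gadget, we choose $r$ at distance at least $\zeta$ from the earlier choices. We then choose $y_A$ so that the values of $\sigma^+$ and $\tau^+$ of both guards are at distance at least $\zeta$ from the earlier values. Each of these values is affine in $1/y_A$ with slope $\Theta(1)$, so only $O(N)$ intervals of length $O(\zeta)$ are excluded. The values of $A$ and $B$ differ by $\Omega(1)$, since their heights differ by a factor of at least $2-O(w)$.

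Next we choose $\sigma^+,\tau^+\in[1,2]$ for each center, one number at a time. Provisionally, each tap takes its two readings from the center and the gadget guard whose lanes it shares. Its abscissa is then $\sigma^+/(\sigma^++\tau^+)$. We require each new number to be at distance at least $\zeta$ from the earlier readings at its slit. We also require each newly determined abscissa to be at distance at least $\zeta$ from the earlier ones.

These abscissae are monotone in the new number, with derivative $\Theta(1)$ in absolute value. So we exclude $O(N^2)$ intervals of length $O(\zeta)$, whose total length is $O(1/N)$. Two abscissae determined in the same step belong to different lanes at the other slit, so they differ by $\Omega(\zeta)$.

We now move the taps to satisfy (2). Each lane has exactly one member that is not a tap, and we keep its home. We sum (2) along the lane, starting from this member. The vector $v$ of all tap readings must then satisfy $v=v_0+w(Mv+v_1)$. Here $v_0$ is the provisional vector, and $M$ and $v_1$ have maximum norm $O(N)$. This linear system has a unique solution, which is rational and within $O(Nw)\ll\zeta$ of $v_0$.

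Finally, we choose the height of each twin in its allowed range, avoiding $O(N)$ intervals of length $O(\zeta)$, to obtain (S). All free choices can be made on a grid of polynomial size. All readings of main guards are $\Theta(1)$, and all their heights are at most 1, so their homes lie in $[c,1-c]\times[c,1]$. ∎

**Theorem 6.6.** *Given an $x$-monotone orthogonal polygon $P$ and an integer $k$, it is $\exists\mathbb R$-complete to decide whether $k$ guards can see $P$. The same holds if they only need to see $\partial P$.*

*Proof.* Given $\Phi$, we construct $P$ and $k$ as above. By Lemma 6.5, this takes polynomial time.

Suppose that $k$ guards see $\partial P$. By Lemma 6.2 they stand near their homes, and the deviations of the centers assign values to the variables. The three fixed variables have their prescribed values. Lemma 6.3 gives (3), so by Lemma 6.4 the values satisfy the inequality of every gadget. They therefore solve $\Sigma$, and $\Phi$ is satisfiable by Lemma 4.2.

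Conversely, suppose that $\Phi$ is satisfiable. Then the inequalities of all gadgets have a common solution with values $O(\delta)$. We give each center and each tap the deviation of its variable. We place each gadget guard so that (3) holds with equality, which is possible by Observation 2.2. We place the twins at home and the helpers above their notches at height $-1/2$.

The room and the basements are convex and contain guards, and the helpers see their own notches. The remaining notches and the pin shafts are seen by Lemma 6.2, the pits by Lemma 6.3, and the gadget shafts by Lemma 6.4. Hence these $k$ guards see all of $P$, and the theorem follows. ∎
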